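# Two-Way Assisted Classical Capacity Can Be Smaller than Entanglement-Assisted Quantum Capacity, Even for a Qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2004, Bennett, Devetak, Shor and Smolin left open whether the classical capacity $C_2$ of a quantum channel, assisted by a two-way conversation independent of the message, can be smaller than its entanglement-assisted quantum capacity $Q_E$. We show that it can, in every dimension. First, we reduce two-way randomness distillation to a Neyman–Pearson problem with a restricted detector, and prove that the known upper bound for isotropic states is not tight in any dimension, at any noise level strictly between none and complete. Then, we derive a closed-form bound, which for the 2/3-depolarizing qubit channel lowers the upper bound on $C_2$ from 0.208 to 0.160 bits. Finally, we give an entanglement-breaking channel with $C_2<Q_E$ in each dimension $d\ge2$. For $d=2$ it is a depolarizing channel, and for large $d$ the ratio $C_2/Q_E$ is $O(\ln d/d)$.

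## 1 Introduction

A quantum channel has several capacities, according to what is sent and which auxiliary resources are free. Bennett, Devetak, Shor and Smolin [1] arranged eight of them in two chains,
$$C\le C_B\le C_2\le C_E,\qquad Q\le Q_B\le Q_2\le Q_E=C_E/2 .$$
Here $C$ refers to classical messages and $Q$ to quantum messages. The subscripts denote assistance by feedback, by two-way classical communication, and by entanglement. They asked how each pair of these capacities compares. This work concerns the pair $(C_2,Q_E)$.

The setting for $C_2$ is as follows. Alice wishes to send a classical message to Bob through $n$ uses of a quantum channel. They may also talk freely over a classical two-way link, provided that this conversation, taken as a whole, is independent of the message. In the corresponding problem for states, they share $n$ copies of a bipartite state and try to agree on a random variable that cannot be guessed from their conversation.

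A noiseless classical bit has $C_2>Q_E$. The reverse inequality was left open in [1, Sec. 5, item i], which suggested proving $C_2=C$ for the 2/3-depolarizing qubit channel. That route is now closed: Wilde [2, Sec. 12] has shown that two rounds of communication distil strictly more randomness from noisy qubit isotropic states than one round does.

Few converses are known for two-way protocols. Devetak and Winter [3] characterized one-way randomness distillation and raised the two-way problem. The mutual information is an upper bound, also for channels [1], [4]. A better bound, based on the partial transpose, was found by Synak, Horodecki and Horodecki [5] for local purity, and by Lami, Regula, Wang and Wilde [6] for distillable randomness. The latter evaluated their bound for isotropic states, asked for the remaining gap to be closed, and posed the problem of finding tighter upper bounds. As far as we know, theirs is the best previous bound for these states. On separable isotropic states it equals the mutual information.

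We take the following approach. A protocol yields a detector that distinguishes the shared state from white noise using only local operations and classical communication (LOCC). The acceptance probability of this detector is a polynomial in the noise parameter. The known bound amounts to evaluating the polynomial at one real point. We bound it at complex points as well, and apply the maximum principle.

Several ingredients are borrowed. The reduction to a test follows Tyagi and Watanabe [7], and the treatment of isotropic states by types and partial transposition follows Rains [8]. Complex analysis of generating polynomials is used in population recovery [9], and differentiation at the edge of an interpolation strip is used in [10]. The invariance of local tests under partial transposition is standard in data hiding [11]. Singh [12] used transpose-depolarizing channels, which also serve as our examples, to separate the identification capacity from $C_E$.

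In Section 2, we prove that the known bound is not tight, and in Section 3 we draw some consequences. Section 4 gives an explicit bound. In Section 5, we pass from states to channels and prove that $C_2$ and $Q_E$ are incomparable. We do not determine the exact value of $C_2$ for the depolarizing channel.

## 2 Basic Derivation

Logarithms are natural, and rates are in nats unless bits are specified. The binary entropy function is $h$. On $\mathbb C^d\otimes\mathbb C^d$, let $\Phi$ be the projector onto $d^{-1/2}\sum_i|ii\rangle$, let $F$ be the swap, and let $\tau=I/d^2$. Transposition of all of Bob's systems is denoted by $X\mapsto X^\Gamma$. Thus $\Phi^\Gamma=F/d$ and $\operatorname{tr}XY=\operatorname{tr}X^\Gamma Y^\Gamma$.

The isotropic state with error probability $p$ is
$$\rho_p=(1-p)\Phi+\frac{p}{d^2-1}(I-\Phi).$$
It is the Choi state of the depolarizing channel $\mathcal N_p$. It is separable for $p\ge1-1/d$, and equals $\tau$ for $p=1-1/d^2$. The 2/3-depolarizing channel corresponds to $d=2$, $p=1/2$. The mutual information of $\rho_p$ is
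$$\mathcal I(p)=2\ln d-h(p)-p\ln(d^2-1).$$

A protocol on $\rho^{\otimes n}$ consists of any finite number of rounds of local operations and classical messages. It produces a transcript $V$, an output $K$ at Alice and an output $K'$ at Bob, all with finite ranges. Let $P$ be their joint distribution.

**Definition 1.** A rate $R$ is *attainable* for $\rho$ if there is a constant $c>0$ such that, for infinitely many $n$, some protocol on $\rho^{\otimes n}$ satisfies
$$\Pr\{K=K',\ P(K|V)\le e^{-nR}\}\ge c. \tag{1}$$
The supremum of the attainable rates is denoted by $S(\rho)$.

This requirement is weak, so an upper bound on $S$ applies to the usual operational definitions too (see Section 3.1). We compare $S$ with the following detection exponent.

**Definition 2.** An *admissible test* is an operator $T$ with $0\le T\le I$ and $0\le T^\Gamma\le I$. Let $E(\rho)$ be the supremum of the numbers $R$ for which there are $c>0$ and, for infinitely many $n$, admissible tests $T_n$ with
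$$\operatorname{tr}T_n\rho^{\otimes n}\ge c,\qquad \operatorname{tr}T_n\tau^{\otimes n}\le e^{-nR}. \tag{2}$$

**Lemma 1.** $S(\rho)\le E(\rho)$.

*Proof.* Take a protocol satisfying (1). Once the transcript is fixed, each party has applied a fixed local completely positive map. Hence the measurement operator of the outcome $(v,k,k')$ is a product $A_{v,k}\otimes B_{v,k'}$ of positive operators.

Let $Q$ be the distribution of the outcomes when the protocol is run on $\tau^{\otimes n}$. Under $Q$, the outputs $K$ and $K'$ are independent given $V$. Transcripts with $Q(v)=0$ can be ignored, because $\tau$ has full rank. Set $\eta=2e^{-nR}/c$ and define
$$L_v=\{k:\ Q(K=k|v)\le\eta\},\qquad T_n=\sum_v\sum_{k\in L_v}A_{v,k}\otimes B_{v,k}.$$
Both $T_n$ and $I-T_n$ are sums of products of positive operators, so $T_n$ is admissible. By conditional independence,
$$\operatorname{tr}T_n\tau^{\otimes n}=\sum_vQ(v)\sum_{k\in L_v}Q(K=k|v)\,Q(K'=k|v)\le\eta .$$

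For each $v$, at most $1/\eta$ values of $k$ lie outside $L_v$. The part of the event in (1) on which $K\notin L_V$ therefore has probability at most $e^{-nR}/\eta=c/2$. It follows that $\operatorname{tr}T_n\rho^{\otimes n}\ge c/2$. Thus every number below $R$ satisfies Definition 2. ∎

For isotropic states, the semidefinite bound of [6] reduces, after twirling, to
$$B_0(p)=\begin{cases}\ln d-p\ln(d+1),& p\le1-1/d,\\[2pt] \mathcal I(p),& p\ge 1-1/d.\end{cases}$$
Our first theorem says that no two-way protocol reaches this rate.

**Theorem 1.** For every $d\ge2$ and every $0<p<1-1/d^2$,
$$S(\rho_p)\le E(\rho_p)<B_0(p).$$

To prove it, fix $p$ in this range and put
$$a=d-1,\qquad x=\frac{p}{(d^2-1)(1-p)}\in(0,1),\qquad \mathcal D=\{y\in\mathbb C:\ |y|^2\le\operatorname{Re}y\}.$$
The set $\mathcal D$ is the closed disc with diameter $[0,1]$. Given tests satisfying (2), define the polynomials
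$$f_n(y)=(1-p)^n\operatorname{tr}\Big[T_n\big(\Phi+y(I-\Phi)\big)^{\otimes n}\Big].$$
Limits in $n$ are taken along the block lengths for which the tests exist.

**Lemma 2.**

(i) For all $y\in\mathbb C$, $|f_n(y)|\le f_n(|y|)$. Moreover, $f_n(x)\le1$.

(ii) For every real $r>0$, $\ \liminf_n\frac1n\ln f_n(r)\ge p\ln(r/x)$.

(iii) For every $y\in\mathcal D$, $\ |f_n(y)|\le e^{-nR}\big[d(1-p)\,|1+ay|\big]^n$.

*Proof.* Let $\Pi_k$ be the sum of all tensor products with $k$ factors $I-\Phi$ and $n-k$ factors $\Phi$. Then
$$f_n(y)=\sum_{k=0}^n w_k\,(y/x)^k,\qquad w_k=(1-p)^nx^k\operatorname{tr}T_n\Pi_k .$$
Since $0\le T_n\le I$ and $\operatorname{tr}\Pi_k=\binom nk(d^2-1)^k$, we have
$$0\le w_k\le\binom nk p^k(1-p)^{n-k}.$$
This proves (i).

By (2), $\sum_kw_k=f_n(x)\ge c$. By Chebyshev's inequality, the indices with $|k-np|\le n^{2/3}$ contribute at least $c/2$ to this sum for large $n$. Keeping only these indices in $f_n(r)$ proves (ii).

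For (iii), the partial transpose of $\Phi+y(I-\Phi)$ is the normal operator $yI+(1-y)F/d$. Its eigenvalues are $(1+ay)/d$ and $((d+1)y-1)/d$, and
$$|1+ay|^2-|(d+1)y-1|^2=4d\,(\operatorname{Re}y-|y|^2).$$
For $y\in\mathcal D$, its operator norm is therefore $|1+ay|/d$. Since $T_n^\Gamma\ge0$, we also have
$$\|T_n^\Gamma\|_1=\operatorname{tr}T_n\le d^{2n}e^{-nR}.$$
Now (iii) follows from $|\operatorname{tr}XY|\le\|X^\Gamma\|_1\|Y^\Gamma\|_\infty$. ∎

*Proof of Theorem 1.* The first inequality is Lemma 1. For the second, let $R$ satisfy Definition 2, and define
$$u_n(y)=\frac1n\ln|f_n(y)|-p\ln\frac{|y|}{x},\qquad G(y)=\ln\big[d(1-p)|1+ay|\big]-p\ln\frac{|y|}{x}.$$
The function $u_n$ is subharmonic on $\mathbb C\setminus\{0\}$. By Lemma 2(iii), $u_n\le G-R$ on $\mathcal D\setminus\{0\}$.

Let $y_*=\min\{1,(d+1)x\}$, so that $x<y_*\le1$. Substitution gives $G(y_*)=B_0(p)$. Lemma 2(ii) at $r=y_*$ then gives $R\le B_0(p)$, which is the known bound. By Lemma 2(i), we have $u_n\le0$ on $|y|=x$ and $u_n\le u_n(y_*)$ on $|y|=y_*$. Hence
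$$u_n\le B_0(p)-R\quad\text{on the boundary of the annulus }\ \mathcal A=\{x<|y|<y_*\}. \tag{3}$$

We next find non-real points at which $G<B_0(p)$.

- Suppose that $y_*<1$. For small $\alpha>0$, the point $y_*e^{i\alpha}$ is interior to $\mathcal D$, and $|1+ay_*e^{i\alpha}|<1+ay_*$. So $G(y_*e^{i\alpha})<G(y_*)$.
- Suppose that $y_*=1$. A boundary point $y$ of $\mathcal D$ with $|y|=r$ has $|1+ay|^2=1+(d^2-1)r^2$. Along this boundary $G$ is thus a function of $r$, whose derivative at $r=1$ is $1-1/d^2-p>0$. So $G(y)<G(1)$ when $r$ is slightly less than 1.

In both cases, continuity provides $\delta>0$ and a closed disc $J\subset\mathcal A\cap\mathcal D$ of positive radius, disjoint from the real axis, on which $G\le B_0(p)-\delta$. Consequently,
$$u_n\le B_0(p)-R-\delta\quad\text{on }J. \tag{4}$$

Let $r_0=\sqrt{xy_*}$, and let $\omega>0$ be the harmonic measure of $\partial J$ in the domain $\mathcal A\setminus J$, seen from $r_0$. From (3), (4) and the maximum principle,
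$$u_n(r_0)\le B_0(p)-R-\omega\delta .$$
On the other hand, $\liminf_n u_n(r_0)\ge0$ by Lemma 2(ii). Thus $R\le B_0(p)-\omega\delta$. The constants $\omega$ and $\delta$ depend only on $d$ and $p$, so $E(\rho_p)\le B_0(p)-\omega\delta$. ∎

## 3 Discussion

Before making the gap explicit, we identify the operational quantities that $S$ and $E$ bound.

### 3.1 Secret Randomness and Net Randomness

Suppose that $K$ takes $M$ values, and that $(K,V)$ is within $\epsilon$, in total variation, of a pair in which $K$ is uniform and independent of $V$. The event $\{P(K|V)>2/M\}$ has at least twice its ideal probability, so its probability is at most $2\epsilon$. Hence $S(\rho)$ bounds the rate of common randomness that is asymptotically independent of the transcript.

In [3], [4] and [6], secrecy is not required, but the communication is subtracted from the rate. Let $V$ take $L$ values, and let $K$ be within $\epsilon$ of uniform. Except with probability $2\epsilon+1/n$, we have both $P(K)\le2/M$ and $P(V)\ge1/(nL)$. In that case $P(K|V)\le2nL/M$. So $S(\rho)$ also bounds the net rate $\frac1n\ln(M/L)$, that is, the LOCC-assisted distillable randomness of [6].

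### 3.2 Local Purity

In the model of [13], the parties use local unitaries and exchange subsystems through dephasing channels. Their aim is to produce qubits in the state $|0\rangle$. The best asymptotic rate is the localizable information $I_l(\rho)$. For a state with maximally mixed marginals, the regularized two-way quantum deficit $\Delta(\rho)$ is the mutual information minus $I_l(\rho)$.

Suppose that a protocol borrows $b$ pure qubits and outputs $m+b$. Measuring the outputs, and accepting if all are zero, is an LOCC test, and hence is admissible. The protocol is a unital channel, and $\tau^{\otimes n}\otimes|0\rangle\langle0|^{\otimes b}$ is at most $2^b$ times the maximally mixed state. The test therefore accepts $\tau^{\otimes n}$ with probability at most $2^{-m}$. This shows that $I_l(\rho)\le E(\rho)$.

The difference $\mathcal I(p)-B_0(p)$ equals $\ln d-h(p)-p\ln(d-1)$ for $p\le1-1/d$, and is zero otherwise. This is the relative entropy of entanglement $E_R(\rho_p)$ [14]. Theorem 1 now gives the following.

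**Corollary 1.** For every $d\ge2$ and $0<p<1-1/d^2$, we have $\Delta(\rho_p)>E_R(\rho_p)$.

Thus the lower bound on the deficit from [5], [13] is not attained by these states, even with collective operations on many copies.

## 4 An Explicit Bound

Theorem 1 does not say how large the gap is. We obtain a closed form by replacing the annulus with the part of $\mathcal D$ outside the circle $|y|=x$, which can be mapped onto a strip by elementary functions.

### 4.1 Statement of the Bound

With $a$ and $x$ as in Section 2, let $\theta=\arccos x$.

**Theorem 2.** For every $d\ge2$ and $0<p<1-1/d^2$, we have $S(\rho_p)\le E(\rho_p)\le B_1(p)$, where
$$B_1(p)=\ln[d(1-p)]-\Big(p-\frac{2ax}{1+ax}\Big)\theta\tan\frac\theta2+\frac12\ln\Big[(1+ax^2)^2+\frac{a^2x^2(1-x^2)\theta^2}{12}\Big].$$

The proof is given in the Appendix. The formula is meant for small dimensions. For large $d$ it can exceed $B_0$, although Theorem 1 still applies.

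### 4.2 Comparison to the Known Bound in the Qubit Case

Let $d=2$. As $p\to0$, we have $x=p/3+O(p^2)$ and $\theta\tan(\theta/2)=\pi/2+O(p)$. Hence
$$B_1(p)=\ln2-\Big(1+\frac\pi6\Big)p+O(p^2),\qquad\text{whereas}\qquad B_0(p)=\ln 2-p\ln3 .$$
The coefficient of the loss rises from about $1.099$ to about $1.524$.

At $p=1/2$, we have $x=1/3$, and the first two terms of $B_1$ vanish. Since $\theta=\arccos(1/3)<1.24$, we have $\theta^2<15/8$, and so
$$E(\rho_{1/2})\le\frac12\ln\Big(\frac{100}{81}+\frac{2\theta^2}{243}\Big)<\frac12\ln\frac54,\qquad\text{whereas}\qquad B_0(1/2)=\frac12\ln\frac43 . \tag{5}$$

The following table compares the two bounds with the unassisted capacity $C=\ln2-h(2p/3)$ [15]. The entries are in bits, rounded to three decimals.

| $p$ | 0.1 | 0.25 | 0.4 | 0.5 | 0.6 |
|---|---|---|---|---|---|
| Known bound $B_0$ | 0.842 | 0.604 | 0.366 | 0.208 | 0.078 |
| New bound $B_1$ | 0.789 | 0.510 | 0.281 | 0.159 | 0.066 |
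| Capacity $C$ | 0.647 | 0.350 | 0.163 | 0.082 | 0.029 |

## 5 Channels

We now return to $C_2$. The channel inputs may be entangled with Alice's memory and may depend on the conversation so far.

### 5.1 Covariant Channels

Call a channel $\mathcal N$ *covariant* if, for each of the $d^2$ Weyl (generalized Pauli) operators $W$, there is a unitary $U_W$ such that $\mathcal N(W\xi W^\dagger)=U_W\mathcal N(\xi)U_W^\dagger$ for all $\xi$. The depolarizing channels have this property.

**Lemma 3.** If $\mathcal N$ is covariant with Choi state $\rho$, then $C_2(\mathcal N)\le S(\rho)$.

*Proof.* Let $K$ be a uniformly distributed message, $K'$ the decoded message, and $V$ the side conversation. As in [16], replace each channel use by teleportation through a copy of $\rho$: Alice performs the Bell measurement and announces the resulting Weyl operator $W$, and Bob applies $U_W^\dagger$. For every announced value, the map applied to the input is $\mathcal N/d^2$.

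The law of $(K,K',V)$ is therefore unchanged, and the string $V'$ of new announcements is independent of this triple. We have obtained a protocol on $\rho^{\otimes n}$ with transcript $(V,V')$ and with $P(K|V,V')=P(K|V)$. The claim follows from Section 3.1, whether the independence of $K$ and $V$ is required exactly or only asymptotically. ∎

**Corollary 2.** For every $d\ge2$ and $0<p<1-1/d^2$, we have $C_2(\mathcal N_p)<B_0(p)$ and $C_2(\mathcal N_p)\le B_1(p)$.

### 5.2 The Separation

Partial transposition can change the mutual information of a state, but it does not change the exponent $E$.

**Lemma 4.** If $\rho$ and $\rho^\Gamma$ are both states, then $E(\rho)=E(\rho^\Gamma)$.

*Proof.* The map $T\mapsto T^\Gamma$ is a bijection of the set of admissible tests. It preserves $\operatorname{tr}T\tau^{\otimes n}$, and $\operatorname{tr}T^\Gamma(\rho^\Gamma)^{\otimes n}=\operatorname{tr}T\rho^{\otimes n}$. ∎

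Consider the transpose-depolarizing channel
$$\mathcal M_d(\xi)=\frac{(\operatorname{tr}\xi)\,I+\xi^{\mathsf T}}{d+1}.$$
It is covariant, with $U_W=\overline W$. Its Choi state is
$$\sigma_d=\frac{I+F}{d(d+1)}=\int|\varphi\rangle\langle\varphi|\otimes|\varphi\rangle\langle\varphi|\,d\varphi ,$$
so the channel is entanglement-breaking. For $d=2$, the identity $Y\xi^{\mathsf T}Y=(\operatorname{tr}\xi)I-\xi$ shows that $\mathcal M_2$ is, up to an output unitary, the depolarizing channel
$$\mathcal N_1(\xi)=\tfrac13(X\xi X+Y\xi Y+Z\xi Z).$$

**Theorem 3.**

(i) For every $d\ge2$,
$$C_2(\mathcal M_d)<\ln d-\Big(1-\frac1d\Big)\ln(d+1)\le\frac12\ln\frac{2d}{d+1}=Q_E(\mathcal M_d).$$

(ii) For the qubit channel $\mathcal N_1$, $\ C_2<\frac12\ln\frac54$, whereas $Q_E=\frac12\ln\frac43$.

(iii) As $d\to\infty$, $\ C_2(\mathcal M_d)/Q_E(\mathcal M_d)=O(\ln d/d)$.

In particular, $C_2$ and $Q_E$ are incomparable, already on qubit channels.

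*Proof.* The capacity $C_E$ is the maximum quantum mutual information of the channel [17]. By concavity and covariance, the maximum is attained at the maximally mixed input. The state $\sigma_d$ has maximally mixed marginals and is uniform on a subspace of dimension $d(d+1)/2$. Therefore
$$Q_E(\mathcal M_d)=\tfrac12C_E(\mathcal M_d)=\tfrac12\ln\frac{2d}{d+1}.$$

Next,
$$\sigma_d^\Gamma=\frac{I+d\Phi}{d(d+1)}=\rho_{1-1/d}.$$
Lemmas 3, 1 and 4, followed by Theorem 1, give
$$C_2(\mathcal M_d)\le S(\sigma_d)\le E(\sigma_d)=E(\rho_{1-1/d})<B_0(1-1/d). \tag{6}$$
This is the first inequality in (i). The second is equivalent to
$$(d+1)^2\le2^d(1+1/d)^d .$$
It holds because $(1+1/d)^d\ge9/4$ for $d\ge2$, and $(d+1)^2\le\frac94\,2^d$ by induction from $d=2$.

Part (ii) follows by using (5) in the last step of (6). For (iii), note that $B_0(1-1/d)\le\ln(d+1)/d$, while $Q_E(\mathcal M_d)\to\frac12\ln2$. Finally, the completely dephasing qubit channel has $C_2=\ln2>\frac12\ln 2=Q_E$ [1]. ∎

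### 5.3 Discussion

For $d\ge3$, the second inequality in Theorem 3(i) is strict, so the separation follows already from Lemma 4 and the known bound. For $d=2$, that inequality is an equality, and the new converse is what gives the separation.

Part (iii) is tight up to the logarithm, since coding with an orthonormal basis achieves the rate $\frac{2\ln2}{d+1}-\ln(1+1/d)\sim(2\ln2-1)/d$. By Section 3, the same upper bound holds for the distillable randomness and the localizable information of $\sigma_d$. These separable states carry almost one bit of mutual information, of which two-way protocols can extract only a vanishing fraction.

The qubit channel in Theorem 3(ii) multiplies the Bloch vector by $-1/3$, whereas the one suggested in [1] multiplies it by $+1/3$. For the latter, $Q_E$ is about 0.104 bits and our bound on $C_2$ is about 0.159 bits, so we do not decide whether it is also an example. The exact value of $C_2$ for the depolarizing channel remains open as well.

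## Appendix

*Proof of Theorem 2.* Let $R$ satisfy Definition 2, and let $f_n$ be as in Lemma 2. On the strip $0\le\operatorname{Re}z\le1$, put $\zeta=\theta(1-z)/2$ and
$$y(z)=x\,\frac{\cos\zeta}{\cos(\theta-\zeta)},\qquad\text{so that}\qquad\frac1{y(z)}=1+\tan\theta\,\tan\zeta. \tag{A-1}$$
Since $0\le\operatorname{Re}\zeta\le\theta/2<\pi/4$, we have $\operatorname{Re}\tan\zeta\ge0$ and $|\tan\zeta|\le1$. Thus $1/y$ is bounded and analytic on the strip, and $\operatorname{Re}(1/y)\ge1$. The last inequality means that $y(z)\in\mathcal D$. In particular, $|y|\le1$ and $|1+ay|\ge1$. Hence
$$g_n(z)=f_n(y(z))\left[\frac{1+ax^2/y(z)}{1+ay(z)}\right]^n$$
is bounded and analytic on the strip.

Consider first the edge $z=it$. There $\theta-\zeta=\bar\zeta$, so $|y|=x$ and $x^2/y=\bar y$. The bracket has modulus one, and Lemma 2(i) gives
$$|g_n(it)|\le1. \tag{A-2}$$

On the edge $z=1+it$, (A-1) reads $1/y=1-i\tan\theta\tanh(\theta t/2)$. Define
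$$\alpha=(1+ax^2)^2,\qquad\beta=\tfrac14a^2x^2(1-x^2)\theta^2 .$$
Using $x^2\tan^2\theta=1-x^2$ and $|\tanh v|\le|v|$, we get $|1+ax^2/y|^2\le\alpha+\beta t^2$. Lemma 2(iii) then gives
$$\frac1n\ln|g_n(1+it)|\le-R+\ln[d(1-p)]+\tfrac12\ln(\alpha+\beta t^2).$$
The last term is concave in $t^2$, so it lies below its tangent at $t^2=1/3$. Therefore
$$\frac1n\ln|g_n(1+it)|\le c_0-c_1(1-3t^2), \tag{A-3}$$
where
$$c_0=-R+\ln[d(1-p)]+\tfrac12\ln(\alpha+\beta/3),\qquad c_1=\frac{\beta}{6(\alpha+\beta/3)}>0 .$$

For $z=s+it$ in the strip, $\operatorname{Re}z^3=s^3-3st^2\le1$. The analytic function
$$g_n(z)\exp\{-n(c_0z-c_1z^3)\}$$
is therefore bounded on the strip. By (A-2) and (A-3), its modulus is at most one on both edges. By the three-lines theorem, its modulus is at most one throughout the strip.

For real $s\in(0,1)$, the number $y(s)$ is positive. Letting $n\to\infty$ and applying Lemma 2(ii), we obtain
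$$p\ln\frac{y(s)}x+\ln\frac{1+ax^2/y(s)}{1+ay(s)}\le c_0s-c_1s^3. \tag{A-4}$$
From (A-1), $y(0)=x$ and $y'(0)=x\,\theta\tan(\theta/2)$. Both sides of (A-4) vanish at $s=0$. Dividing by $s$ and letting $s\downarrow0$ gives
$$\Big(p-\frac{2ax}{1+ax}\Big)\theta\tan\frac\theta2\le c_0 ,$$
which is the inequality $R\le B_1(p)$. Together with Lemma 1, this completes the proof. ∎
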